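\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
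\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}

\title[Period and index of torsors over local fields]
{Period and index of torsors under abelian varieties over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper we find the optimal exponent in the period-index problem for
abelian varieties over local fields. Let $X$ be a torsor under an abelian
variety $A$ of dimension $g\ge 1$ over a field $K$. Its \emph{period} $P(X)$
is the order of its class in $H^1(K,A)$, and its \emph{index} $I(X)$ is the
greatest common divisor of the degrees of its closed points. One always has
$P(X)\mid I(X)\mid P(X)^{2g}$, and over a general field the exponent $2g$
cannot be lowered (see \cite{LT}, and \cite{C2} for periods divisible by the
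characteristic). Now let $K$ be a non-archimedean local field, of any
characteristic. For $g=1$ Lichtenbaum \cite{Li} and Milne \cite{Mi} proved
that $I(X)=P(X)$. Our main result extends this to all dimensions. We show that
\begin{equation}\tag{A}\label{A}
I(X)\mid P(X)^g
\end{equation}
whenever $A$ has semistable reduction (Theorem \ref{semistable}), and that for
an arbitrary abelian variety
\begin{equation}\tag{B}\label{B}
I(X)\mid c(g)\,P(X)^g,\qquad
c(g)=2^g\prod_{\ell\le 2g+1}
\ell^{\,\sum_{i\ge0}\lfloor 2g/(\ell^i(\ell-1))\rfloor},
\end{equation}
where $\ell$ runs over primes (Theorem \ref{general}). In particular,
\eqref{A} holds for every $A$ if all prime factors of $P(X)$ exceed $2g+1$.
The exponent $g$ is best possible, already for abelian varieties with good
reduction.

Let us recall what was known in dimension $g>1$. Let $p$ be the residue
characteristic. Lang and Tate \cite{LT} treated the case of good reduction and
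period prime to $p$, where $I(X)=P(X)$. Gerritzen \cite{Ge} proved \eqref{A}
when $A$ is uniformized by a split torus. The closest earlier results are due
to Clark, and concern \emph{principally polarized} abelian varieties. He proved
the inequality $I(X)\le g!\,P(X)^g$ over $p$-adic fields when the period is odd
or the Galois module $A[P(X)]$ is Lagrangian \cite[Theorem 2]{C1}. Later he
obtained $I(X)\le C(g)P(X)^g$ for all periods and all local fields \cite{C2}.
His method is to descend a multiple of the polarization to $X$ and to intersect
$g$ divisors. For a general polarization the resulting bound involves its
degree, which is not bounded in terms of $g$. Thus the question remained
whether local fields are, in the terminology of \cite[1.4]{C2}, ``almost weakly
WC(1)'' and not only ``almost weakly pp WC(1)''. The bound \eqref{B} answers it
affirmatively. The bound \eqref{A} improves on Clark's in the principally
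polarized semistable case as well, since it has no constant. We do not know
whether the factor $c(g)$ can be removed when $A$ is not semistable.

The main difficulty is the case of good reduction and period $p$. Here, as in
\cite{C2}, we use the regular model of $X$ constructed by Liu, Lorenzini and
Raynaud \cite{LLR}. Its special fibre is $m$ times a smooth variety, and we
prove that $m\mid P(X)^g$ for any perfect residue field
(Theorem \ref{good}). In place of a polarization we use the dual abelian
variety $\hat A$. The generic line bundle in $\Pic^0$ does not descend to $X$,
but a sum of $m$ copies of it does. The endomorphisms of the resulting vector
bundle form a central simple algebra $D$ of degree $m$ over an extension of
$K(\hat A)$. The passage from torsors to Brauer classes on the dual is
classical and underlies the twisted Fourier--Mukai transform of \cite{P1};
compare also \cite[\S2]{P2}, where the obstruction to the existence of a
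Schr\"odinger representation is represented by an endomorphism algebra in the
same way. The new point is that, after an isogeny, the order of vanishing along
the special fibre is a valuation on $D$ with commutative graded ring. This is
seen by applying the Fourier--Mukai transform on the special fibre. We then
show by a direct computation that a division algebra of exponent $p$ with such
a valuation has degree at most $p^g$.

Section 1 contains this result on division algebras. In section 2 we recall the
regular models of torsors, and in section 3 we construct the algebra $D$.
Section 4 treats good reduction. In section 5 we prove \eqref{B} and remove the
polarization hypothesis from part (a) of the main theorem of \cite{C2}.
Section 6 completes the proof of \eqref{A}.

From section 2 on, $K$ is a complete discretely valued field with ring of
integers $R$, uniformizer $\pi$ and perfect residue field $k$ of characteristic
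$p\ge0$. For a finite extension $L/K$ we write $R_L$ and $k_L$ for its ring of
integers and residue field. Cohomology of group schemes is fppf cohomology. We
say that $L$ \emph{splits} $X$ if $X(L)\ne\emptyset$. We use freely that
$I(X)$ divides $[L:K]\,I(X_L)$, and that $I(X)$ and $P(X)$ have the same prime
factors.

\section{Division algebras of exponent $p$}

In this section $F$ is a complete discretely valued field with absolute value
$|\cdot|$. We assume that its residue field $\kappa$ is separably closed of
characteristic $p>0$ and that $[\kappa:\kappa^p]=p^g$. If $\chr F=0$ we also
assume that $F$ contains a primitive $p$-th root of unity $\zeta$, and we put
$\la=\zeta-1$. Thus $|\la|^{p-1}=|p|$.

Choose a uniformizer $u_0$ and units $u_1,\dots,u_g$ lifting a $p$-basis of
$\kappa$. Put
$$E=F(x_0,\dots,x_g),\qquad x_i^p=u_i .$$
This extension has ramification index $p$, residue field $\kappa^{1/p}$ and
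degree $p^{g+1}$. Every $c\in E$ is uniquely a sum $\sum c_\nu$ with
$c_\nu\in Fx^\nu$, where $\nu\in\{0,\dots,p-1\}^{g+1}$, and
$|c|=\max|c_\nu|$. We write
$$\|c\|=\max_{\nu\ne0}|c_\nu|$$
for the distance from $c$ to $F$. Extensions of this kind are used to split
Brauer classes in \cite{PS} and \cite{BH}.

\begin{lem}\label{split}
{\rm(i)} Every element of $F^*$ lies in $E^{*p}\cdot(1+p\OO_E)$.

{\rm(ii)} The field $E$ splits every class in $\Br(F)$ killed by $p$.
\end{lem}

\begin{proof}
If $\chr F=p$ then $F\simeq\kappa((u_0))$, so $E=F^{1/p}$ and (i) is clear.
Part (ii) is then the classical fact that the Frobenius of $F$ induces
multiplication by $p$ on $\Br(F)$.

Let $\chr F=0$. The ring $\OO_F/p$ is generated by its $p$-th powers together
with $u_0,\dots,u_g$. The $p$-th powers in $\OO_E/p$ form a subring containing
these generators. This proves (i) for units, and $u_0$ is a $p$-th power
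in $E$.

By the theorem of Merkurjev and Suslin \cite{MS}, the $p$-torsion of $\Br(F)$
is generated by symbols $(a,b)$ of degree $p$. By (i), over $E$ such a symbol
becomes $(1+s,1+t)$ with $s,t\in p\OO_E$, and we may assume $s\ne0$. The
polynomial $\la^{-p}((1+\la T)^p-1)$ is monic with integral coefficients and
reduces to $T^p-T$. Since the residue field of $E$ is separably closed,
Hensel's lemma gives $1+\la^p\OO_E\subset E^{*p}$. As $|p|^2\le|\la|^p$, the
quotient of $1+s(1+t)$ by $1+s$ is a $p$-th power. The Steinberg relation now
gives, as in \cite[\S4]{BK},
$$0=(1+s(1+t),-s(1+t))=(1+s,-s)+(1+s,1+t)=(1+s,1+t).\qedhere$$
\end{proof}

Let $D$ be a central division algebra over $F$ with a discrete absolute value
extending that of $F$. For nonzero $x,y\in D$ we write $x\approx y$ if
$|x-y|<|x|$. This means that $x$ and $y$ have the same leading term in the
associated graded ring $\gr D$. We call $D$ \emph{gr-commutative} if $\gr D$ is
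commutative, that is, if
\begin{equation}\label{grc}
|xy-yx|<|x|\,|y|\qquad\text{for all }x,y\in D^*.
\end{equation}
In this case $\gr D$ is a commutative domain of characteristic $p$, so
$x^p\approx y^p$ implies $x\approx y$.

\begin{lem}\label{root}
Let $D$ be gr-commutative and contain $E$. Let $y\in D^*$ and $a\in E$ satisfy
$y^p\approx a$ and $\|a\|<|a|$. Then $y\approx w$ for some $w\in E$.
\end{lem}

\begin{proof}
We have $a\approx f$ for some $f\in F$. By Lemma \ref{split}(i),
$f\approx w^p$ for some $w\in E$. Hence $y^p\approx w^p$.
\end{proof}

If $\chr F=0$, the extension $E/F$ is Galois. Its group $\Gamma$ is generated
by the automorphisms $\si_i$ with $\si_i(x^\nu)=\zeta^{\nu_i}x^\nu$, and
\begin{equation}\label{sigma}
\max_j|\si_j(c)-c|=|\la|\,\|c\|.
\end{equation}
Put $\Nm_i(c)=\prod_{r=0}^{p-1}\si_i^r(c)$.

\begin{lem}\label{norm}
If $\chr F=0$ and $c\in E$, then both $\|\Nm_i(c)\|$ and $|\Nm_i(c)-c^p|$ are at
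most $|p|\,|c|^{p-1}\|c\|$.
\end{lem}

\begin{proof}
Consider $\Nm_i(c)=\prod_r\sum_\nu\zeta^{r\nu_i}c_\nu$ as a form of degree $p$
in the $c_\nu$. Its coefficients lie in $\Z[\zeta]$ and are Galois invariant,
so they are integers. Modulo $\la$, hence modulo $p$, this form is congruent to
$\sum c_\nu^p$. Thus $\Nm_i(c)-\sum c_\nu^p$ is $p$ times an integral form in
which the monomial $c_0^p$ does not occur. The same is true of
$c^p-\sum c_\nu^p$. It remains to note that $\sum c_\nu^p\in F$.
\end{proof}

\begin{thm}\label{division}
If $D$ is gr-commutative and its class in $\Br(F)$ is killed by $p$, then
$\deg D$ divides $p^g$.
\end{thm}

\begin{proof}
By Lemma \ref{split}, $\deg D$ divides $p^{g+1}$. Suppose that
$\deg D=p^{g+1}$. Then $E$ embeds in $D$ as a maximal subfield, so every
element of $D$ commuting with $E$ lies in $E$. We derive a contradiction.

\smallskip
\emph{The case $\chr F=p$.} Let $\partial_i$ be the $F$-derivation of $E$ with
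$\partial_i(x^\nu)=\nu_ix^\nu$. These derivations commute,
$\partial_i^p=\partial_i$, and $\max_j|\partial_jc|=\|c\|$. By the
Skolem--Noether theorem for derivations there are $y_i\in D$ with
$[y_i,c]=\partial_ic$ for all $c\in E$. Since $[y_i,x_i]=x_i$, inequality
\eqref{grc} gives $|y_i|>1$. We may therefore choose each $y_i$ with the least
possible absolute value.

Fix $i$ for which $\tau=|y_i|$ is maximal. The elements $a=y_i^p-y_i$ and
$c_j=[y_j,y_i]$ commute with $E$, so they lie in $E$. We have
$a\approx y_i^p$, and $|c_j|<\tau^2$ by \eqref{grc}. Since
$\ad(y_i^p)=\ad(y_i)^p$,
$$\partial_ja=[y_j,y_i^p]-c_j=\partial_i^{p-1}(c_j)-c_j .$$
Hence $\|a\|<\tau^2\le\tau^p=|a|$. By Lemma \ref{root} there is $w\in E$ with
$|y_i-w|<|y_i|$. But $y_i-w$ also induces $\partial_i$, which contradicts the
choice of $y_i$.

\smallskip
\emph{The case $\chr F=0$.} Choose $z_i\in D^*$ with
$z_icz_i^{-1}=\si_i(c)$ for all $c\in E$. For any such choice the elements
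$$a_i=z_i^p,\qquad c_{ji}=z_jz_iz_j^{-1}z_i^{-1}$$
lie in $E$, and $c_{ji}\approx1$ by \eqref{grc}. Put
$r_{ji}=\si_j(a_i)/a_i$. Raising the relation $z_jz_iz_j^{-1}=c_{ji}z_i$ to the
$p$-th power we get
\begin{equation}\label{rel}
r_{ji}=\Nm_i(c_{ji}).
\end{equation}

First we show that the $z_i$ can be chosen with $z_i\approx1$. The normalizer
of $E^*$ in $D^*$ is an extension of $\Gamma$ by $E^*$, whose class in
$H^2(\Gamma,E^*)\subset\Br(F)$ is that of $D$. This class is killed by $p$.
Hence there is a homomorphism from the normalizer to $E^*\rtimes\Gamma$ which
induces the $p$-th power map on $E^*$ and the identity on $\Gamma$. Let
$b_i\si_i$ be the image of $z_i$. Then
$$a_i^p=\Nm_i(b_i),\qquad
c_{ji}^p=\frac{\si_j(b_i)}{b_i}\cdot\frac{b_j}{\si_i(b_j)} .$$
By \eqref{sigma} we have $\Nm_i(b_i)\approx b_i^p$, so $a_i\approx b_i$.
Consider the group $W=\{c\in E^*:|c-1|<|\la|\}$. By \eqref{sigma}, if
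$c\approx1$ then $\si_j(c)/c\in W$. Therefore
$$c_{ji}^p\equiv r_{ji}\,r_{ij}^{-1}\pmod W .$$
On the other hand, $\|c_{ji}\|<1$ and $|p|\le|\la|$, so \eqref{rel} and
Lemma \ref{norm} give $c_{ji}^p\equiv r_{ji}\pmod W$. Thus $r_{ij}\in W$ for
all $i$ and $j$. By \eqref{sigma} this means that $\|a_j\|<|a_j|$ for all $j$.
By Lemma \ref{root} we have $z_j\approx w_j$ with $w_j\in E$, and we can
replace $z_j$ by $w_j^{-1}z_j$.

Since $[z_i-1,x_i]=\la x_iz_i$, inequality \eqref{grc} shows that
$|z_i-1|>|\la|$ whenever $z_i\approx1$. So we may choose each $z_i$ with
$|z_i-1|$ as small as possible. Fix $i$ for which $\tau=|z_i-1|$ is maximal,
and put $y=z_i-1$. We have $|\la|<\tau<1$, hence $|p|\tau<\tau^p$, and the
binomial formula gives
$$a_i-1\approx y^p,\qquad |a_i-1|=\tau^p .$$
Applying \eqref{grc} to $z_j-1$ and $z_i-1$ we get $|c_{ji}-1|<\tau^2$. So by
\eqref{rel} and Lemma \ref{norm},
\begin{equation}\label{est}
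\|r_{ji}\|<|p|\tau^2=|\la|\,|\la|^{p-2}\tau^2\le|\la|\,\tau^p .
\end{equation}
The element $d_j=\si_j(a_i)-a_i$ has no component in $F$, so $\|d_j\|=|d_j|$.
Since $r_{ji}=1+d_j/a_i$ and $a_i\approx1$, it follows that
$\|r_{ji}\|=|d_j|$. Now \eqref{sigma} and \eqref{est} give
$$\|a_i-1\|=\|a_i\|<\tau^p=|a_i-1| .$$
By Lemma \ref{root} there is $w\in E$ with $y\approx w$. The element
$z'=(1+w)^{-1}z_i$ induces $\si_i$ and satisfies $|z'-1|=|y-w|<\tau$. This
contradicts the choice of $z_i$.
\end{proof}

\section{Regular models of torsors}

We begin with the usual reduction to prime period.

\begin{lem}\label{prime}
Let $A$ be an abelian variety of dimension $g$ over $K$. Assume that for every
finite extension $L/K$, every torsor under $A_L$ of prime period $\ell$ has
index dividing $\ell^g$. Then $I(X)\mid P(X)^g$ for every torsor $X$ under $A$.
\end{lem}

\begin{proof}
We use induction on the period, for all finite extensions of $K$ at once. Write
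$P(X)=\ell n$ with $\ell$ prime, and let $X'$ be the torsor with class $n[X]$.
If $L$ splits $X'$ then $P(X_L)\mid n$, so $I(X)\mid[L:K]\,n^g$. The greatest
common divisor of these degrees $[L:K]$ is $I(X')$, which divides $\ell^g$.
\end{proof}

Now let $\cA$ be an abelian scheme of relative dimension $g\ge1$ over $R$, with
generic fibre $A$ and special fibre $A_k$. Let $X$ be a torsor under $A$. By
\cite[Proposition 8.1]{LLR}, $X$ has a proper flat regular model $\cX$ over $R$
such that the action of $A$ extends to an action of $\cA$ and the map
$$\cA\times_R\cX\to\cX\times_R\cX,\qquad (a,x)\mapsto(a+x,x),$$
is surjective. We fix such a model. Let $B$ be its reduced special fibre. The
group $A_k$ acts on $B$, transitively on geometric points, and $B$ is
geometrically reduced because $k$ is perfect. Hence $B$ is a torsor under
$A_k/N$, where $N\subset A_k$ is a finite subgroup scheme. The special fibre of
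$\cX$ is the divisor $mB$ for some $m\ge1$. We call $m$ the
\emph{multiplicity} and $N$ the \emph{stabilizer} of $X$. Since $B$ is a smooth
Cartier divisor, the base change of $\cX$ to the completed maximal unramified
extension of $K$ is a model of the same kind, with the same multiplicity.

The first assertion below is a special case of a well-known formula for the
index (see \cite[3.1]{C2}).

\begin{lem}\label{model}
{\rm(i)} One has $I(X)=m\,I(B)$. If $B(k)\neq\emptyset$, then $X$ is split by a
totally ramified separable extension of degree $m$.

{\rm(ii)} Let $\varphi:\cA\to\cA'$ be an isogeny with $\varphi_*[X]=0$. Then
$N\subset\ker\varphi_k$.

{\rm(iii)} The period of $B$ divides $P(X)$.
\end{lem}

\begin{proof}
(i) A point of $X(L)$ extends to a morphism $\Spec R_L\to\cX$. Pulling back the
divisor $mB$ we see that $m$ divides the ramification index of $L/K$. Also
$B(k_L)\ne\emptyset$. So $m\,I(B)$ divides $[L:K]$. Conversely, let $b\in B$ be
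a closed point. Complete a local equation of $B$ to a regular system of
parameters $s,t_1,\dots,t_g$ of $\OO_{\cX,b}$. Then
$\OO_{\cX,b}/(t_1,\dots,t_g)$ is a discrete valuation ring, quasi-finite and
hence finite over $R$. It has ramification index $m$ and residue field $k(b)$.
This proves the formula.

If $b\in B(k)$, we have obtained a splitting field $K[T]/(f)$, where $f$ is an
Eisenstein polynomial of degree $m$. The pairs consisting of a monic polynomial
$h$ of degree $m$ and a point of $X$ over $K[T]/(h)$ are parametrized by a Weil
restriction which is smooth over the affine space of such polynomials. By the
implicit function theorem, $X$ has a point over $K[T]/(h)$ for all $h$ close to
$f$. We can take $h$ to be separable and Eisenstein.

(ii) There is a $\varphi$-equivariant morphism from $X$ to the generic fibre of
$\cA'$. A rational map from a regular scheme to an abelian scheme is everywhere
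defined \cite[8.4, Corollary 6]{BLR}. So we get a morphism $\cX\to\cA'$, which
is again equivariant. Since $N$ acts trivially on $B$, we have $\varphi_k(N)=0$.

(iii) Let $n=P(X)$ and apply the argument of (ii) to $\varphi=[n]$. We get
$[n]=\psi\circ q$, where $q:A_k\to A_k/N$ is the projection, and we get a
$\psi$-equivariant morphism $B\to A_k$. Thus $\psi_*[B]=0$. Since
$q\circ\psi=[n]$, it follows that $n[B]=0$.
\end{proof}

\section{The division algebra of a torsor}

We keep the notation of the previous section and assume that $k$ is
algebraically closed of characteristic $p>0$. Recall that a finite commutative
group scheme over $k$ is unipotent if and only if its Cartier dual is
connected.

Let $O$ be the completed strict henselization of the local ring of the dual
abelian scheme $\hat\cA$ at the generic point of its special fibre $\hat A_k$.
It is a complete discrete valuation ring with uniformizer $\pi$. Its residue
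field $\kappa$ is a separable closure of $k(\hat A_k)$, so
$[\kappa:\kappa^p]=p^g$. Let $F$ be the fraction field of $O$. The tautological
point of $\hat\cA(O)$ defines a line bundle $\cP$ on $\cA_O$.

\begin{prop}\label{algebra}
Assume that the stabilizer $N$ is unipotent. Then there is a gr-commutative
central division algebra $D$ over $F$ of degree $m$ whose class in $\Br(F)$ is
killed by $P(X)$.
\end{prop}

\begin{proof}
By Lemma \ref{model}(i) there are a separable extension $L/K$ of degree $m$ and
a point $z\in\cX(R_L)$. Consider the morphism
$$\mu:\cA\times_R\Spec R_L\to\cX,\qquad a\mapsto a+z .$$
On generic fibres it is the projection $A_L\simeq X_L\to X$, of degree $m$. On
reduced special fibres it is an orbit map $q:A_k\to B$. We regard $q$ as an
isogeny of abelian varieties with kernel $N$. Thus $\mu$ is a finite surjective
morphism of regular schemes, so it is flat. The divisor of $\pi$ on the source
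is equal both to $m\,\mu^*B$ and to $mA_k$. Hence
\begin{equation}\label{cart}
\mu^{-1}(B)=A_k\quad\text{as schemes.}
\end{equation}

Extend scalars from $R$ to $O$. Let $\cV$ be the direct image under $\mu_O$ of
the pull-back of $\cP$. It is a vector bundle of rank $m$ on $\cX_O$. We put
$$D=\End(\cV|_{X_F}).$$
Over a separable closure $F^s$ we can identify $X$ with $A$. Then $\cV$ becomes
a direct sum of $m$ translates of $\cP$. Since $\cP$ lies in $\Pic^0$, all
these translates are isomorphic to $\cP$. Therefore $D\ot_FF^s$ is the algebra
of $m\times m$ matrices, and $D$ is central simple of degree $m$.

Let $n=P(X)$. There is a morphism $f:X\to A$ which over $F^s$ becomes $[n]$
followed by a translation. So $f^*\cP$ becomes isomorphic to $\cP^{\ot n}$ over
$F^s$. The bundle $\cV^{\ot n}\ot f^*\cP^{-1}$ on $X_F$ is thus geometrically
trivial, and hence trivial. Its endomorphism algebra is $D^{\ot n}$. So the
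class of $D$ is killed by $n$.

It remains to construct the valuation. The scheme $B_\kappa$ is a Cartier
divisor on $\cX_O$, and $mB_\kappa$ is the divisor of $\pi$. For $j\in\Z$ put
$$D_j=\Hom_{\cX_O}(\cV,\cV(-jB_\kappa))\subset D .$$
These are finitely generated $O$-modules with $D_iD_j\subset D_{i+j}$ and
$D_{j+m}=\pi D_j$. They form a decreasing filtration of $D$ which is exhaustive
and separated. Let $\cN=\OO_\cX(-B)|_B$ and $\cV_0=\cV|_{B_\kappa}$.
Restriction to $B_\kappa$ gives embeddings
$$D_j/D_{j+1}\hookrightarrow\Hom(\cV_0,\cV_0\ot\cN^{j}),$$
compatible with products. By \eqref{cart}, $q^*\cN$ is the conormal bundle of
the principal divisor $A_k$, so it is trivial. The kernel of
$q^*:\Pic(B)\to\Pic(A_k)$ is $\Hom(N,\Gm)$ (see \cite[\S15]{Mum}), which
vanishes because $N$ is unipotent. Hence $\cN$ is trivial, and we obtain an
embedding of graded rings
\begin{equation}\label{gr}
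\gr D\hookrightarrow\End(\cV_0)[s,s^{-1}],
\end{equation}
where $s$ is a central variable.

We claim that $\End(\cV_0)$ is a field. By \eqref{cart} we have
$\cV_0=q_*(\cP|_{A_\kappa})$. The line bundle $\cP|_{A_\kappa}$ is the
Fourier--Mukai transform of the structure sheaf of the tautological point
$u\in\hat A_k(\kappa)$. The Fourier--Mukai transform is an equivalence of
derived categories, and it exchanges $q_*$ with $\hat q^*$, where
$\hat q:\hat B\to\hat A_k$ is the dual isogeny
\cite[Theorem 2.2 and (3.4)]{Mu}. So $\cV_0$ is the transform of the structure
sheaf of the fibre $\hat q^{-1}(u)$, and
$$\End(\cV_0)\simeq H^0(\hat q^{-1}(u),\OO)
=k(\hat B)\ot_{k(\hat A_k)}\kappa .$$
The kernel of $\hat q$ is the Cartier dual of $N$, so it is connected. Hence
$k(\hat B)/k(\hat A_k)$ is purely inseparable, while $\kappa/k(\hat A_k)$ is
separable. Their tensor product is therefore a field, as claimed.

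By \eqref{gr}, $\gr D$ is a commutative domain. It follows that $D$ has no zero
divisors, so it is a division algebra, and that
$x\mapsto\max\{j:x\in D_j\}$ is a discrete valuation on it. On $F$ this is $m$
times the normalized valuation.
\end{proof}

\begin{cor}\label{unip}
If $N$ is unipotent and $p[X]=0$, then $m\mid p^g$. Here we assume that $K$
contains the $p$-th roots of unity if $\chr K=0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{division} to the algebra of Proposition \ref{algebra}.
\end{proof}

\section{The case of good reduction}

To apply Corollary \ref{unip} we have to remove the multiplicative part of the
stabilizer. This costs nothing, because of the following lemma.

\begin{lem}\label{mult}
Let $k$ be algebraically closed and let $\ell$ be a prime. Let $H\subset\cA$ be
a subgroup scheme isomorphic to $\mu_\ell^r$, and let $X$ be a torsor under $A$
with $\ell[X]=0$. If a separable extension $L/K$ of degree divisible by $\ell$
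splits $X/H$, then it splits $X$.
\end{lem}

\begin{proof}
Put $\cA'=\cA/H$, with generic fibre $A'$. For $M=K$ or $M=L$ let $C_M$ be the
kernel of $H^1(M,A)\to H^1(M,A')$. It is the cokernel of $A'(M)\to H^1(M,H)$.
We have $A'(M)=\cA'(R_M)$ and $H^1(R_M,\cA)=0$. So the image of $A'(M)$ is the
image of $H^1(R_M,H)$. By Kummer theory, the normalized valuation identifies
$$C_M=(M^*/R_M^*M^{*\ell})^r\simeq(\Z/\ell)^r .$$
The corestriction $C_L\to C_K$ is induced by the norm. It is bijective, because
$L/K$ is totally ramified. The class $[X_L]$ lies in $C_L$, and its
corestriction is $[L:K]\,[X]=0$. Hence $[X_L]=0$.
\end{proof}

\begin{thm}\label{good}
Let $A$ be an abelian variety of dimension $g$ with good reduction over $K$,
and let $X$ be a torsor under $A$. Then the multiplicity of $X$ divides
$P(X)^g$.
\end{thm}

\begin{proof}
Passing to the completed maximal unramified extension preserves the
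multiplicity and replaces the period by a divisor of it. So we may assume that
$k$ is algebraically closed. Then the multiplicity equals $I(X)$ by
Lemma \ref{model}(i). By Lemma \ref{prime} we may assume that $P(X)=\ell$ is
prime. Now $I(X)$ is a power of $\ell$, so we can replace $K$ by any extension
of degree prime to $\ell$. In particular, if $\chr K=0$ we may assume that $K$
contains the $\ell$-th roots of unity.

Let $H\subset\cA[\ell]$ be the Cartier dual of the maximal \'etale quotient of
$\hat\cA[\ell]$. Then $H\simeq\mu_\ell^r$ for some $r$. Put $\cA'=\cA/H$ and
$X'=X/H$. Multiplication by $\ell$ factors through an isogeny
$\varphi:\cA'\to\cA$, and $\varphi_*[X']=\ell[X]=0$. Let $m'$ be the
multiplicity of $X'$. If $\ell\ne p$ then $\varphi$ is an isomorphism, so
$m'=1$. If $\ell=p$ then $\ker\varphi_k=A_k[p]/H_k$ is unipotent. By
Lemma \ref{model}(ii) the stabilizer of $X'$ is unipotent, and
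Corollary \ref{unip} gives $m'\mid p^g$.

In both cases Lemma \ref{model}(i) shows that $X'$ is split by a separable
extension $L/K$ of degree $\max(m',\ell)$. This degree is divisible by $\ell$
and divides $\ell^g$. By Lemma \ref{mult}, $L$ splits $X$.
\end{proof}

\begin{cor}\label{goodcor}
If in addition $k$ is finite or algebraically closed, then $X$ is split by a
totally ramified separable extension of degree $I(X)$, and $I(X)\mid P(X)^g$.
\end{cor}

\begin{proof}
The torsor $B$ has a $k$-point; for finite $k$ this is Lang's theorem. Apply
Lemma \ref{model}(i).
\end{proof}

\begin{ex}
The bound is attained for every $g$ and every power $n$ of $p$. (For examples
with multiplicative reduction see \cite{Ge} and \cite[\S3]{C1}.) Take an
ordinary elliptic curve over a finite field $k$ with a rational point of order
$n$. Let $K$ be a local field with residue field $k$ which either has
characteristic $p$ or has degree at least $g$ over $\Q_p$. Let $\cE/R$ be the
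constant curve in the first case and the canonical lift in the second. Then
$\cE$ contains the constant group $\Z/n$ as a closed subgroup scheme. By local
class field theory there is a totally ramified Galois extension $L/K$ with
group $\Gamma=(\Z/n)^g$. The diagonal action of $\Gamma$ on
$\cE^g\times_R\Spec R_L$ is free. The quotient is a regular model of a torsor
$X$ with $n[X]=0$, and its special fibre has multiplicity $n^g$. So
$I(X)=n^g$, and Theorem \ref{good} forces $P(X)=n$.
\end{ex}

\section{Arbitrary abelian varieties}

We recall Raynaud's uniformization (see \cite{BL}, \cite{Ra}). Let $A$ be an
abelian variety of dimension $g$ over $K$ with semistable reduction. Then there
is an extension
$$0\to\cT\to\cG\to\cA_0\to0$$
over $R$ of an abelian scheme by a torus, with generic fibres $T$, $G$, $A_0$,
such that $A$ is the rigid analytic quotient of $G$ by a lattice $\La$. The
rank of $\La$ is $t=\dim T$, and $\dim A_0=g-t$. The Galois module $\La$ is
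unramified and is isogenous to the character group of $T$. There are exact
sequences
\begin{gather}
0\to\La\to G(K^s)\to A(K^s)\to0,\label{unif}\\
0\to G[n]\to A[n]\to\La/n\La\to0,\label{tors}
\end{gather}
the first of Galois modules and the second of finite group schemes over $K$.
We say that the reduction is \emph{split} if $T$ is split, or equivalently if
the Galois action on $\La$ is trivial.

Let $X$ be a torsor under $A$ with $n[X]=0$. It is induced from a torsor $Y$
under $A[n]$. The quotient $\ov Y=Y/G[n]$ is a torsor under $\La/n\La$, so it
is finite \'etale of degree $n^t$ over $K$. Let $\Spec L$ be a point of
$\ov Y$. The fibre of $Y$ over this point is a torsor under $G[n]$. It induces
a torsor under $G_L$, whose class we denote by
\begin{equation}\label{theta}
\theta\in H^1(L,G),\qquad n\theta=0 .
\end{equation}
The uniformization map gives an equivariant analytic map from this torsor to
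$X_L$. Hence the map $H^1(L,G)\to H^1(L,A)$ defined by \eqref{unif} sends
$\theta$ to $[X_L]$.

The next lemma is the reduction step of \cite{Ge} and \cite{C2}.

\begin{lem}\label{splitred}
Assume that $A$ has split semistable reduction, and let $n=P(X)$. Then there
are a separable extension $L/K$ of degree dividing $n^t$ and a torsor $X_0$
under $A_{0,L}$ with $n[X_0]=0$, such that every extension of $L$ splitting
$X_0$ splits $X$.
\end{lem}

\begin{proof}
The group $\La/n\La$ is constant, so the degree of any point $\Spec L$ of
$\ov Y$ divides $n^t$. Let $[X_0]$ be the image of $\theta$ in $H^1(L,A_0)$. By
Hilbert's theorem 90 the map $H^1(M,G)\to H^1(M,A_0)$ is injective for every
finite extension $M/L$.
\end{proof}

Now let $A$ be arbitrary, and let $q\ge3$ be an integer invertible in $k$. Over
the field $K(A[q])$ the variety $A$ has semistable reduction, by Raynaud's
criterion \cite[IX, 4.7]{SGA7}. This reduction is split. Indeed, the Galois
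group acts on $\La$ through a finite group which is trivial on $\La/q\La$, and
such a group is trivial by Minkowski's lemma.

\begin{thm}\label{general}
Let $k$ be finite or algebraically closed. Let $X$ be a torsor under an abelian
variety $A$ of dimension $g$ over $K$. Then
$$I(X)\mid c(g)\,P(X)^g,$$
with $c(g)$ as in \eqref{B}. Moreover, for every $q\ge3$ invertible in $k$, the
torsor $X$ is split by a separable extension of degree dividing
$[K(A[q]):K]\,P(X)^g$. If $A$ has split semistable reduction, it is split by a
separable extension of degree dividing $P(X)^g$.
\end{thm}

\begin{proof}
The last assertion follows from Lemma \ref{splitred} and from
Corollary \ref{goodcor} applied to $X_0$. Applying it over $K(A[q])$ we get the
second assertion. In particular, $I(X)$ divides
$|\GL_{2g}(\Z/q)|\cdot P(X)^g$ for every odd prime $q\ne p$.

Fix a prime $\ell$. By Dirichlet's theorem we can choose an odd prime $q\ne p$
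which is a primitive root modulo $\ell^2$ if $\ell$ is odd, and is congruent to
$3$ modulo $8$ if $\ell=2$. The $\ell$-adic valuation of $|\GL_{2g}(\Z/q)|$ is
that of $\prod_{j=1}^{2g}(q^j-1)$. It equals
$\sum_{i\ge0}\lfloor 2g/(\ell^i(\ell-1))\rfloor$ for odd $\ell$, and exceeds
this sum by $g$ for $\ell=2$. In both cases it is the $\ell$-adic valuation of
$c(g)$.
\end{proof}

For a general perfect residue field we obtain part (a) of the main theorem of
\cite{C2} without the assumption that $A$ is principally polarizable.

\begin{cor}
Assume that there are an integer $i\ge0$ and a non-decreasing function $b\ge1$
such that $I(Z)\le b(\dim Z)P(Z)^i$ for all torsors $Z$ under abelian varieties
over finite extensions of $k$. Then every torsor $X$ under an abelian variety
of dimension $g$ over $K$ satisfies
$$I(X)\le 4^{4g^2}\,b(g)\,P(X)^{g+i}.$$
\end{cor}

\begin{proof}
One of the numbers $q=3$, $q=4$ is invertible in $k$. So $A$ acquires split
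semistable reduction over an extension of degree at most $4^{4g^2}$. Apply
Lemma \ref{splitred} over this extension. By Lemma \ref{model}(i), (iii) and
Theorem \ref{good} we have $I(X_0)\le P(X)^{g-t}\,b(g)\,P(X)^i$.
\end{proof}

\section{Semistable reduction over a local field}

In this section $k$ is finite and $A$ has semistable reduction, not necessarily
split. We keep the notation of the previous section and write $X_*$ for the
cocharacter group of $T$.

Let $L/K$ be a finite extension. By Lang's theorem and Hensel's lemma we have
$H^1(R_L,\cT)=0$. Since $T$ splits over $L^{\rm nr}$, it follows that the
normalized valuation $T(L^{\rm nr})\to X_*$ induces an isomorphism
\begin{equation}\label{torus}
H^1(L,T)\simeq H^1(k_L,X_*).
\end{equation}
It also follows that $G(L)\to A_0(L)=\cA_0(R_L)$ is surjective, so
$H^1(L,T)\to H^1(L,G)$ is injective. If $L'/L$ is totally ramified and
separable, the norm commutes with the normalized valuations. Hence by
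\eqref{torus} the corestriction
\begin{equation}\label{cores}
H^1(L',T)\to H^1(L,T)
\end{equation}
is bijective.

\begin{lem}\label{semiab}
Let $\ell$ be a prime. A class $\theta\in H^1(L,G)$ with $\ell\theta=0$ is
killed by an extension of $L$ of degree dividing $\ell^{\max(g-t,1)}$.
\end{lem}

\begin{proof}
By Corollary \ref{goodcor} the image of $\theta$ in $H^1(L,A_0)$ is killed by a
totally ramified separable extension $L'/L$ of degree dividing $\ell^{g-t}$. If
$L'=L$, replace it by any totally ramified separable extension of degree
$\ell$. Then $\theta_{L'}$ lies in the subgroup $H^1(L',T)$, and its
corestriction is $[L':L]\,\theta=0$. Since \eqref{cores} is injective,
$\theta_{L'}=0$.
\end{proof}

\begin{thm}\label{semistable}
Let $K$ be a non-archimedean local field. Let $A$ be an abelian variety of
dimension $g$ over $K$ with semistable reduction. Then
$$I(X)\mid P(X)^g$$
for every torsor $X$ under $A$.
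\end{thm}

\begin{proof}
By Lemma \ref{prime} we may assume that $P(X)=\ell$ is prime, so that $I(X)$ is
a power of $\ell$. After an unramified extension of degree prime to $\ell$, we
may assume that the Frobenius element $\phi$ acts on $\La$ with order $\ell^j$
for some $j$. If $j=0$, Theorem \ref{general} applies. So let $j\ge1$.

Form $Y$ and $\ov Y$ as in section 5, with $n=\ell$. By \eqref{theta} and
Lemma \ref{semiab}, for every point $\Spec L$ of $\ov Y$ we have
$$I(X)\mid[L:K]\,\ell^{\max(g-t,1)}.$$
The degrees $[L:K]$ add up to $\ell^t$. This proves the theorem if $t<g$. It
also proves it if $t=g$ and $\ov Y$ is disconnected, since then one of these
degrees is not divisible by $\ell^g$.

We are left with the case where $G=T$ and $\ov Y=\Spec L$, with $L$ a field of
degree $\ell^g$. It suffices to show that the class $\theta\in H^1(L,T)$
vanishes. The inertia group of $K$ acts on the geometric points of $\ov Y$
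through translations by a subgroup $U\subset\La/\ell\La$. So $L/K$ has
ramification index $|U|$ and residue degree $f=\ell^g/|U|$.

Suppose first that $|U|>2$. Then $\sum_{u\in U}u=0$. Let $L_0\subset L$ be the
maximal unramified subextension. The scheme $C=\Spec L$ is a component of
$\ov Y_{L_0}$, and its geometric points form a coset of $U$. The class $\theta$
is induced by the $T[\ell]$-torsor $Y_C\to C$. The corestriction of this torsor
to $L_0$ is the push-out of $\Res_{L/L_0}Y_C$ along the trace map
$\Res_{L/L_0}T[\ell]\to T[\ell]$. Over a separable closure
$\Res_{L/L_0}Y_C$ is the product of the fibres $Y_c$, $c\in C$. Consider the
map
$$\prod_{c\in C}Y_c\to A[\ell],\qquad
(y_c)\mapsto\sum_{c\in C}(y_c-y_*),$$
where $y_*$ is a local section of $Y$. It does not depend on $y_*$, because
$\ell$ divides $|U|$. So it descends to $L_0$. It takes values in $T[\ell]$,
because $\sum_{u\in U}u=0$, and it is equivariant with respect to the trace.
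Thus it trivializes the push-out, and the corestriction of $\theta$ vanishes.
By \eqref{cores}, $\theta=0$.

Now suppose that $|U|\le2$. If $\ell^j$ divides $f$, then $T$ splits over $L$
and again $\theta=0$. Since $\phi$ has an eigenvalue of order $\ell^j$ on a
lattice of rank $g$, we have $\ell^{j-1}(\ell-1)\le g$. Hence $j\le g$, and
$j\le g-1$ if $g\ge3$. So $\ell^j$ divides $f$ unless $\ell=|U|=2$ and
$j=g\le2$. In this exceptional situation we bound the index in another way. For
$g=1$ the assertion is the theorem of Lichtenbaum and Milne \cite{Li},
\cite{Mi}.

It remains to treat $\ell=|U|=j=g=2$. Then $\phi$ has eigenvalues
$\pm\sqrt{-1}$ on $\La$ and on $X_*$. Let $J$ be the kernel of the action of
the inertia group on $\ov Y$. It is the inertia group of $L$, and it is normal
in $\Gal(K^s/K)$. The quotient is an extension of $\hat\Z$ by $\Z/2$, so it
splits. Hence there is a ramified separable quadratic extension $M/K$ with
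inertia group $J$. Let
$$\delta\in H^2(K,\La)=H^1(K,\La\ot\Q/\Z)$$
be the image of $[X]$ under the boundary map of \eqref{unif}. Since $[X_L]$
comes from $\theta$, the class $\delta$ vanishes over $L$, and in particular on
$J$. So $\delta_M$ comes from $H^1(k,\La\ot\Q/\Z)$. This group is zero, because
$\phi-1$ is invertible on $\La\ot\Q$. Therefore $[X_M]$ comes from $H^1(M,T)$.
By \eqref{torus} the latter group is $X_*/(\phi-1)X_*$, which has order $2$. By
Lemma \ref{semiab}, $X_M$ is split by an extension of degree at most $2$. Hence
$I(X)\mid4$, as required.
\end{proof}

\end{document}
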